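\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{tthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}

\title[$L^2$ cutoff and log-Sobolev constant for biased card shuffling]
{Cutoff in $L^2$ and the log-Sobolev constant for biased card shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the biased card shuffling, in which each pair of neighbouring cards in a deck of $N$ cards is put in increasing order at rate $p>1/2$ and in decreasing order at rate $q=1-p>0$. Its total variation mixing time is known to be of order $N$. We prove that its uniform mixing time and its inverse log-Sobolev constant both equal $T+O(N)$, where $T=N^2\log(p/q)/(4(p-q))$, and that its $L^r$ mixing time is $(1-1/r)T+O(N)$ for every $r\geq2$. We obtain the corresponding results for ASEP on a segment. It follows that in chi-square distance the random scan Metropolis algorithm of Diaconis and Ram is slower than their systematic scan by a factor of order $N$. The main step is a lower bound on the spectrum in every irreducible representation of the Hecke algebra.
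\end{abstract}

\maketitle

\section{Introduction}

We study the biased card shuffling with $N\geq2$ cards. A deck is a permutation $x=(x_1,\dots,x_N)$ of $1,\dots,N$, and $x^i$ denotes the deck obtained by exchanging $x_i$ and $x_{i+1}$. Fix $p\in(1/2,1)$ and $q=1-p$. The deck jumps from $x$ to $x^i$ at rate $p$ if $x_i>x_{i+1}$, and at rate $q$ otherwise. Throughout we write
\[
\theta=\frac qp,\qquad \beta=\log\frac pq,\qquad \gamma=p-q,\qquad g=1-2\sqrt{pq}.
\]
The process is reversible for the Mallows measure $\pi(x)\propto\theta^{\inv(x)}$, where $\inv(x)$ counts the pairs $i<j$ with $x_i>x_j$. Its semigroup is $P_t=e^{-tH}$, where
\begin{equation}\label{gen}
H=\sum_{i=1}^{N-1}h_i,\qquad
(h_if)(x)=\big(p\mathbf 1_{\{x_i>x_{i+1}\}}+q\mathbf 1_{\{x_i<x_{i+1}\}}\big)\big(f(x)-f(x^i)\big).
\end{equation}
Each $h_i$ is an orthogonal projection in $L^2(\pi)$. The positions of the $k$ highest cards form the asymmetric simple exclusion process (ASEP) with $k$ particles on a segment of $N$ sites. By particle-hole symmetry we always take $1\leq k\leq N/2$.

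The study of this chain goes back to Diaconis and Ram \cite{DR00}. The Metropolis update at the bond $i$ is $M_i=1-h_i/p$, and they compared two ways of using these updates. A pass of the systematic scan runs through the bonds in one direction and then back. A step of the random scan updates a uniformly chosen bond, so its kernel is
\begin{equation}\label{scan}
K=\frac1{N-1}\sum_{i=1}^{N-1}M_i=1-\frac{H}{p(N-1)}.
\end{equation}
Diaconis and Ram diagonalized the systematic scan by means of the Hecke algebra. From a bound on the chi-square distance they deduced that about $N^2$ updates suffice. They left the random scan open, and conjectured that it also reaches stationarity in order $N^2$ updates.

In total variation, the distance in which \cite{DR00} state their results, the picture is now very precise. The conjecture was proved in \cite{BBHM05}. Labb\'e and Lacoin \cite{LL19} established cutoff at a time of order $N$ for \eqref{gen} and for ASEP. The Tracy--Widom cutoff profiles were found in \cite{BN22} for ASEP and in \cite{Zha24} for the shuffle.

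In chi-square distance, Arfaee and Wong \cite{AW26} recently proved cutoff for the systematic scan and for two other Hecke algebra walks with explicit spectrum. For the systematic scan it occurs after $(N+\beta^{-1}\log N)/2$ passes. For all three walks the chi-square and total variation mixing times agree to leading order. For the random scan no explicit spectrum is available. General theory \cite{CS08} guarantees an $L^r$ cutoff for \eqref{gen} when $r>1$, but does not locate it. Elementary arguments (the holding time of ASEP in its least likely state, and the spectral gap) place the uniform mixing time between $\beta N^2/(4p)$ and $\beta N^2/(2g)$ to leading order. Neither constant is the right one. As far as we know, the asymptotics of the $L^2$ mixing time, of the uniform mixing time and of the log-Sobolev constant have not been determined, either for the shuffle or for ASEP. We determine them here.

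We first fix the quantities that enter the statement.

\begin{defin}
For the shuffle or for ASEP, with semigroup $P_t$ and stationary law $\pi$, and for $r\in(1,\infty]$, let
\[
\delta_r(t)=\max_x\Big\|\frac{P_t(x,\cdot)}{\pi(\cdot)}-1\Big\|_{L^r(\pi)},
\qquad t_r(\varepsilon)=\inf\{t\geq0:\delta_r(t)\leq\varepsilon\}.
\]
Let $\cE(f)=\langle f,Hf\rangle_\pi$ and $\Ent(f^2)=\pi(f^2\log f^2)-\pi(f^2)\log\pi(f^2)$. The log-Sobolev constant is the largest $\alpha$ such that $\alpha\Ent(f^2)\leq\cE(f)$ for all $f$. Finally, put
\[
T=\frac{\beta N^2}{4\gamma}\quad\text{for the shuffle},\qquad
T=\frac{\beta k(N-k)}{\gamma}\quad\text{for ASEP}.
\]
\end{defin}

Our main result reads as follows.

\begin{tthm}\label{main}
There is a constant $C$, depending only on $p$, such that for the shuffle and for ASEP with any $1\leq k\leq N/2$,
\begin{equation}\label{mix}
\Big|t_r(\varepsilon)-\Big(1-\frac1r\Big)T\Big|\leq CN
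\qquad\text{for all } r\in[2,\infty],\ \varepsilon\in[e^{-N},e^N],
\end{equation}
and
\begin{equation}\label{lsi}
\Big|\frac1\alpha-T\Big|\leq CN.
\end{equation}
Moreover, for the shuffle, all $r\in[2,\infty]$ and all $\tau>0$,
\begin{equation}\label{rate}
\lim_{N\to\infty}\frac{\log(1+\delta_r(\tau N^2))}{N^2}
=\max_{m\in\mathbb Z_{\geq1}}\Big\{\frac\beta2\Big(1-\frac1r\Big)\Big(1-\frac1m\Big)-(m-1)\gamma\tau\Big\}.
\end{equation}
\end{tthm}

Our proof of the lower bound in \eqref{mix} also works for $1<r<2$. Since $t_r\leq t_2$ in that range, the $L^r$ mixing time of the shuffle is of order $N^2$ for every $r>1$. We do not identify the constant for $1<r<2$.

The term indexed by $m$ in \eqref{rate} comes from a deck cut into $m$ equal packets of consecutive values, stacked in decreasing order. Such a deck has about $(1-1/m)N^2/2$ inversions. Each of the $m-1$ junctions survives until time $t$ with probability about $e^{-\gamma t}$, and these probabilities multiply. The best $m$ drops by one at each of the infinitely many points $\tau=(1-1/r)\beta/(2\gamma j(j+1))$, $j\geq1$. The last drop is the cutoff.

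For the random scan we get the following consequence. It shows that the two scans of \cite{DR00} need numbers of updates of different orders in chi-square distance.

\begin{cor}\label{corscan}
Fix $\varepsilon>0$ and $r\in[2,\infty]$. The number of steps of $K$ needed to bring the $L^r$ distance below $\varepsilon$ from every initial deck is
\[
\Big(1-\frac1r\Big)\frac{\log(1/\theta)}{4(1-\theta)}\,N^3+O(N^2).
\]
\end{cor}

The main work lies in the upper bounds, for which we bound the spectrum of $H$ from below in every irreducible representation of the Hecke algebra (Propositions \ref{long} and \ref{rows}). Diagrams with two rows correspond to the ferromagnetic XXZ chain with kink boundary conditions. For these, the spectral gap was computed in \cite{KN97}, droplet states were described in \cite{NS01}, and our bound coincides with the sharp one that Nachtergaele, Spitzer and Starr \cite{NSS07} obtained from the Bethe ansatz. The shuffle requires all diagrams. We treat them by bounding each $h_i$ from below by a diagonal matrix in the basis of Young tableaux, chosen so that the sum over $i$ telescopes. The diagonal entries are differences of the density profile of the blocking measure of ASEP \cite{Lig76}.

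For the lower bounds we place independent blocking measures in disjoint windows around the junctions. Blocking measures were used to control an interface between a full and an empty region in \cite{BBHM05} and in \cite[Proposition 2.1]{Nej18}. In \cite{Nej18} a product law is also obtained by confining two exclusion processes to disjoint regions. Proposition \ref{block} uses these two devices in variational form.

We end the introduction with the representation theory that we rely on. For a partition $\lambda$ of $N$, let $\ell(\lambda)$ be its number of rows, let $\dim\lambda$ be the number of its standard Young tableaux, and let
\[
I(\lambda)=\sum_{i<j}\lambda_i\lambda_j=\frac12\Big(N^2-\sum_i\lambda_i^2\Big).
\]
Rows are numbered from the top. The content $c(b)$ of a box $b$ is its column index minus its row index. For a standard tableau $S$, let $S_i$ be the box containing $i$, and let $s_iS$ be the filling with $i$ and $i+1$ exchanged. For integers $d\neq0$ put
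\begin{equation}\label{adef}
a(d)=q\,\frac{1-\theta^{d-1}}{1-\theta^d},\qquad\text{so that}\qquad
a(-d)=p\,\frac{1-\theta^{d+1}}{1-\theta^d}=1-a(d).
\end{equation}
In particular $a(1)=0$, $a(-1)=1$, and $0<a(d)\leq q$ for $d\geq2$. Let $\omega=(N,\dots,1)$ be the reversed deck. Let $\cH$ be the algebra of operators on $L^2(\pi)$ generated by $1,h_1,\dots,h_{N-1}$. By \cite[Theorem 4.3]{DR00} it is the Hecke algebra of the symmetric group with parameter $1/\theta$ and standard generators $M_i/\theta$. The deck $\omega$ plays the role of the identity in \cite{DR00}.

\begin{tthm}[\cite{Hoe74,Wen88} for (i), \cite{DR00} for (ii), \cite{Mat99} for (iii)]\label{hecke}
The algebra $\cH$ is split semisimple, and its irreducible representations $\rho_\lambda$ are indexed by the partitions of $N$.
\begin{enumerate}
\item[(i)] The representation $\rho_\lambda$ has an orthonormal basis $(e_S)$, indexed by the standard tableaux of shape $\lambda$, in which
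\[
\rho_\lambda(h_i)e_S=a(d)\,e_S+\sqrt{a(d)a(-d)}\;e_{s_iS},\qquad d=c(S_{i+1})-c(S_i).
\]
The second term is absent when $|d|=1$.
\item[(ii)] For every $B\in\cH$, viewed as a matrix indexed by decks,
\[
\frac{B(\omega,\omega)}{\pi(\omega)}=\sum_\lambda G_\lambda\tr\rho_\lambda(B),
\qquad
G_\lambda=e^{\beta I(\lambda)}\,\frac{\prod_{j=1}^N(1-\theta^j)}{\prod_{b\in\lambda}(1-\theta^{\mathrm{hook}(b)})},
\]
where $\mathrm{hook}(b)\geq1$ is the hook length of $b$.
\item[(iii)] The functions that depend only on the set of positions of the $k$ highest cards, $k\leq N/2$, form an $\cH$-module. Its irreducible constituents are the $\rho_{(N-j,j)}$ with $0\leq j\leq k$.
\end{enumerate}
\end{tthm}

Part (i) is Young's orthogonal form, (ii) is the expansion of the canonical trace in terms of the generic degrees $G_\lambda$, and (iii) is Young's rule. From now on $C,C_1,C_2,\dots$ denote constants that depend only on $p$, and $C$ may change from line to line.

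\section{Preparatory results}

This section contains one construction, used for all the lower bounds, and two reductions, used for the upper bounds.

Let $n=(n_1,\dots,n_m)$ be positive integers with sum $N$, and put $I(n)=\sum_{i<j}n_in_j$. Give colour $1$ to the $n_1$ lowest cards, colour $2$ to the next $n_2$ cards, and so on. The word $y$ of colours is a Markov process which is again described by \eqref{gen}. Its reversible law is proportional to $\theta^{\inv(y)}$, and we denote it by $\pi$ as well. We identify functions of $y$ with functions of the deck. This preserves norms and $\cE$. The choice $n=(N-k,k)$ gives ASEP.

\begin{prop}\label{block}
Let $m\geq2$, and let $L\geq1$ be an integer with $L\leq\min\{n_1,n_m\}$ and $2L\leq n_j$ for $1<j<m$. There are a set $A$ of colour words and a function $f$ supported on $A$, with $\|f\|_2=1$, such that
\[
\pi(A)\leq4^{(m-1)L}\,\theta^{I(n)-(m-1)L^2},\qquad
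\cE(f)\leq(m-1)(\gamma+2\theta^L).
\]
\end{prop}

\begin{proof}
Let $y^*$ be the non-increasing word. It changes colour at $m-1$ bonds. Around each of these take the window formed by the $L$ sites to its left and the $L$ sites to its right. The windows are disjoint. Let $A$ be the set of words obtained from $y^*$ by rearranging the letters inside each window.

For $y\in A$, let $b_j(y)\in[0,L^2]$ be the number of pairs $i<i'$ in the $j$th window with $y_i<y_{i'}$. Then $\inv(y)=I(n)-\sum_jb_j(y)$. The bound on $\pi(A)$ follows, because $|A|\leq4^{(m-1)L}$ and the sum of $\theta^{\inv(y)}$ over all words is at least $1$.

Take $f$ proportional to $\theta^{\sum_jb_j}\mathbf 1_A$, with $f\geq0$ and $\|f\|_2=1$. The probability measure $\nu=f^2\pi$ is proportional to $\prod_j\theta^{b_j}$ on $A$. Under $\nu$ the windows are therefore independent, and each carries the blocking measure for the reversed drift. We have
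\begin{equation}\label{local}
\cE(f)=\sum_{y\in A}\nu(y)\sum_{i=1}^{N-1}\frac{(h_if)(y)}{f(y)}.
\end{equation}

Suppose first that $i$ and $i+1$ lie in the same window. The ratio in \eqref{local} is $p(1-\theta)=\gamma$ if $y_i>y_{i+1}$, it is $q(1-\theta^{-1})=-\gamma$ if $y_i<y_{i+1}$, and otherwise it is $0$. A window contains only two colours, so its ascents and descents alternate. Hence the bonds inside one window contribute at most $\gamma$.

At any other bond we have $y^*_i=y^*_{i+1}$. There the ratio is at most $1$, and it vanishes unless one of the two sites is an end site of a window at which $y$ differs from $y^*$. Each end site belongs to at most one such bond.

It remains to show that $y$ differs from $y^*$ at a given end site with $\nu$-probability at most $\theta^L$. If the $j$th window begins with its lower colour, move that letter to the right end of the window. This map is injective and lowers $b_j$ by exactly $L$, which gives the bound for the left end. The right end is treated symmetrically. Summing over the $2(m-1)$ end sites completes the proof.
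\end{proof}

The next lemma turns such a function into lower bounds.

\begin{lem}\label{lower}
If $f$ is supported on $A$ and $\|f\|_2=1$, then for all $r\in(1,\infty]$ and $t\geq0$,
\[
1+\delta_r(t)\geq\pi(A)^{-(1-1/r)}e^{-t\cE(f)},\qquad
\alpha\log\frac1{\pi(A)}\leq\cE(f).
\]
\end{lem}

\begin{proof}
By the spectral theorem and Jensen's inequality, $\langle f,P_tf\rangle_\pi\geq e^{-t\cE(f)}$. The operator $\mathbf 1_AP_t\mathbf 1_A$ is self-adjoint, so its norm is its spectral radius, which is at most its largest row sum. Thus $P_t(x,A)\geq e^{-t\cE(f)}$ for some $x$. H\"older's inequality gives $P_t(x,A)\leq(1+\delta_r(t))\pi(A)^{1-1/r}$, and the first claim follows. The second holds because $\Ent(f^2)\geq\log(1/\pi(A))$, again by Jensen's inequality.
\end{proof}

We turn to upper bounds. Let $E(\lambda)$ be the smallest eigenvalue of $\rho_\lambda(H)$, and let $R_\lambda=G_\lambda\dim\lambda$. A standard tableau is determined by the rows of its entries, so $\dim\lambda\leq\ell(\lambda)^N$. Therefore
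\begin{equation}\label{Rbound}
\log R_\lambda\leq\beta I(\lambda)+N\log\frac{\ell(\lambda)}{1-\theta}.
\end{equation}
The following is an $L^r$ form of the bound of \cite[Proposition 4.8]{DR00}. The reduction to the initial deck $\omega$ also appears in \cite{AW26}.

\begin{prop}\label{fourier}
For the shuffle and $r\in[2,\infty]$,
\begin{equation}\label{sum}
\delta_r(t)\leq\sum_{\lambda\neq(N)}R_\lambda^{1-1/r}e^{-tE(\lambda)}.
\end{equation}
For ASEP the same holds with the sum restricted to $\lambda=(N-j,j)$, $1\leq j\leq k$.
\end{prop}

\begin{proof}
Since the $h_i$ are self-adjoint, $L^2(\pi)$ is the orthogonal sum of its isotypic components $V_\lambda$. The projection $\Pi_\lambda$ onto $V_\lambda$ is a central idempotent of $\cH$. The component $V_{(N)}$ consists of the constants. We claim that
\begin{equation}\label{sup}
\|f\|_\infty\leq R_\lambda^{1/2}\|f\|_2\qquad\text{for all } f\in V_\lambda.
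\end{equation}
Indeed, $f(\omega)$ is the inner product of $f$ with $\Pi_\lambda\mathbf 1_{\{\omega\}}/\pi(\omega)$. By Theorem \ref{hecke}(ii), the squared norm of the latter is $\Pi_\lambda(\omega,\omega)/\pi(\omega)=R_\lambda$. This gives the required bound at $\omega$. Any deck $x$ is reached from $\omega$ by successively exchanging decreasing neighbours, say at the bonds $i_1,\dots,i_n$. Then $f(x)=(M_{i_1}\cdots M_{i_n}f)(\omega)$. Each $M_i$ preserves $V_\lambda$ and is self-adjoint with eigenvalues $1$ and $-\theta$, so it is a contraction. This proves \eqref{sup}.

Fix an initial state $x$, and put $\psi=P_t(x,\cdot)/\pi(\cdot)$ and $\psi_\lambda=\Pi_\lambda\psi$. In the case of ASEP we regard $\psi$ as a function of the deck. By Theorem \ref{hecke}(iii), each $\psi_\lambda$ is then again a function of the ASEP configuration, and it vanishes unless $\lambda=(N-j,j)$ with $j\leq k$. In both cases \eqref{sup} gives
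\[
\|\psi_\lambda\|_2^2=\langle\psi,\psi_\lambda\rangle_\pi=(P_t\psi_\lambda)(x)
\leq R_\lambda^{1/2}e^{-tE(\lambda)}\|\psi_\lambda\|_2.
\]
Using \eqref{sup} once more, we get
\[
\|\psi_\lambda\|_r\leq\|\psi_\lambda\|_2^{2/r}\|\psi_\lambda\|_\infty^{1-2/r}
\leq R_\lambda^{1-1/r}e^{-tE(\lambda)}.
\]
Since $\psi-1=\sum_{\lambda\neq(N)}\psi_\lambda$, the proposition follows.
\end{proof}

Lastly, we compare the log-Sobolev constant with the uniform mixing time. The principle is that of Davies and Simon \cite{DS84}. We include a proof since the constant matters here, using the Golden--Thompson inequality as in \cite{FL12}.

\begin{lem}\label{ls}
If the spectral gap is at least $g$, then $1/\alpha\leq t_\infty(1)+3/g$.
\end{lem}

\begin{proof}
Let $t=t_\infty(1)$, so that $P_t(x,x)\leq2\pi(x)$ for all $x$. Suppose that $\|f\|_2=1$ and that $f$ vanishes nowhere. Let $W$ be the operator of multiplication by $\log f^2$. The Golden--Thompson inequality states that $\tr e^{X+Y}\leq\tr(e^Xe^Y)$ for self-adjoint $X,Y$. It yields
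\[
\Ent(f^2)-t\cE(f)=\langle f,(W-tH)f\rangle_\pi
\leq\log\tr e^{W-tH}
\leq\log\sum_xf(x)^2P_t(x,x)\leq\log2.
\]
By continuity and homogeneity, $\Ent(f^2)\leq t\cE(f)+\|f\|_2^2$ for every $f$. We apply this to $f-\pi(f)$ and use Rothaus' inequality \cite[Lemma 5.1.4]{BGL14},
\[
\Ent(f^2)\leq\Ent\big((f-\pi(f))^2\big)+2\Var(f).
\]
This gives $\Ent(f^2)\leq t\cE(f)+3\Var(f)\leq(t+3/g)\cE(f)$.
\end{proof}

\section{Lowest eigenvalues in the irreducible representations}

Here we prove two lower bounds on $E(\lambda)$. Proposition \ref{long} shows that every long row below the first contributes almost $\gamma$. Proposition \ref{rows} shows that $E(\lambda)$ grows at least linearly in the number of rows, however short they are. Both follow from one local criterion.

\begin{lem}\label{criterion}
Let $u,v$ be real functions on the boxes of $\lambda$ with the following properties.
\begin{enumerate}
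\item[(a)] If $b'$ is the right neighbour of $b$, then $u(b')-v(b)\leq0$.
\item[(b)] If $b'$ is the lower neighbour of $b$, then $u(b')-v(b)\leq1$.
\item[(c)] If $b$ lies strictly above and strictly to the right of $b'$, then the numbers
\[
d=c(b)-c(b'),\qquad A=u(b')-v(b),\qquad B=v(b')-u(b)
\]
satisfy $B\geq0$ and $a(-d)B-a(d)A\geq AB$.
\end{enumerate}
Then, with the minimum taken over the standard tableaux of shape $\lambda$,
\begin{equation}\label{tele}
E(\lambda)\geq\min_S\sum_{i=1}^{N-1}\big(u(S_{i+1})-v(S_i)\big).
\end{equation}
\end{lem}

\begin{proof}
Define a diagonal matrix by $D_ie_S=(u(S_{i+1})-v(S_i))e_S$. It suffices to show that $\rho_\lambda(h_i)-D_i$ is positive semidefinite for each $i$.

In a standard tableau there are three possibilities for $S_i$ and $S_{i+1}$. They are neighbours in a row, or they are neighbours in a column, or one lies strictly above and strictly to the right of the other. By Theorem \ref{hecke}(i), the first two cases give $1\times1$ blocks of $\rho_\lambda(h_i)$ with entries $0$ and $1$ respectively. These are covered by (a) and (b).

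In the third case $s_iS$ is standard too, and we get a $2\times2$ block. Name the two tableaux so that $b=S_i$ lies above $b'=S_{i+1}$. Then $d\geq2$, and in the basis $(e_S,e_{s_iS})$ the block of $\rho_\lambda(h_i)-D_i$ is
\[
\begin{pmatrix}
a(-d)-A&\sqrt{a(d)a(-d)}\\
\sqrt{a(d)a(-d)}&a(d)+B
\end{pmatrix}.
\]
By (c), its lower right entry is positive and its determinant $a(-d)B-a(d)A-AB$ is nonnegative. So it is positive semidefinite.
\end{proof}

\begin{prop}\label{long}
For every partition $\lambda$ and every $2\leq m\leq\ell(\lambda)$,
\[
E(\lambda)\geq(m-1)\,\gamma\tanh\frac{\beta(\lambda_m-m+2)}4.
\]
\end{prop}

\begin{proof}
For a parameter $s\in\R$, chosen below, let
\[
w(z)=\frac{\gamma}{1+\theta^{s-z}}.
\]
This function decreases from $\gamma$ to $0$. Up to the factor $\gamma$, it is the density of holes in a product blocking measure of ASEP on $\mathbb Z$. We apply Lemma \ref{criterion} with
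\[
u(b)=w(c(b)),\qquad v(b)=w(c(b)+1).
\]
Condition (a) holds with equality, and (b) holds because $\gamma<1$.

For (c), put $X=\theta^{s-c(b)}$ and $Y=\theta^{s-c(b')}=X\theta^d$. Then
\[
A=\frac{\gamma X(1-\theta^{d+1})}{(1+Y)(\theta+X)},\qquad
B=\frac{\gamma\theta X(1-\theta^{d-1})}{(\theta+Y)(1+X)},
\]
and both are positive since $d\geq2$. Using \eqref{adef}, $q/\theta=p$ and $X(1-\theta^d)=X-Y$, we find
\[
\frac{a(-d)}A-\frac{a(d)}B
=\frac{p\,\big[(1+Y)(\theta+X)-(\theta+Y)(1+X)\big]}{\gamma(X-Y)}
=\frac{p(1-\theta)}\gamma=1.
\]
Thus $a(-d)B-a(d)A=AB$, and (c) holds.

Since $c(S_1)=0$, the sum in \eqref{tele} equals
\[
\sum_{b\in\lambda}\big(w(c(b))-w(c(b)+1)\big)-w(0)+w(c(S_N)+1).
\]
The boxes of row $j$ contribute $w(1-j)-w(\lambda_j-j+1)$ in total. For $j=1$ this is $w(0)-w(\lambda_1)$. Also $c(S_N)+1\leq\lambda_1$, so that $w(c(S_N)+1)\geq w(\lambda_1)$. Hence
\[
E(\lambda)\geq\sum_{j=2}^{\ell(\lambda)}\big(w(1-j)-w(\lambda_j-j+1)\big).
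\]
All terms are nonnegative, and those with $j\leq m$ are at least $w(-1)-w(\lambda_m-m+1)$. Now choose $s=(\lambda_m-m)/2$. The claim follows from the identity $w(s-z)-w(s+z)=\gamma\tanh(\beta z/2)$ with $z=(\lambda_m-m+2)/2$.
\end{proof}

\begin{prop}\label{rows}
For every partition $\lambda$ we have $E(\lambda)\geq(\ell(\lambda)-1)\,g$.
\end{prop}

\begin{proof}
Mark the $\ell(\lambda)-1$ boxes of the first column that lie below the first row. On marked boxes set $u=p-\sqrt{pq}$ and $v=\sqrt{pq}-q$. On all other boxes set $u=v=0$. These values lie in $[0,1]$, so (b) holds. A right neighbour is never marked, so (a) holds.

In (c) the box $b$ is not marked. If $b'$ is not marked either, then $A=B=0$. Otherwise $A=p-\sqrt{pq}>0$ and $B=\sqrt{pq}-q>0$. As $a(-d)\geq p$ and $a(d)\leq q$, we then get
\[
a(-d)B-a(d)A-AB\geq pB-qA-AB=(p-A)(q+B)-pq=0.
\]
So Lemma \ref{criterion} applies. The box $S_1$ is not marked. Each marked box therefore contributes $u$ exactly once and $-v$ at most once to the sum in \eqref{tele}. Since $u-v=g$ on marked boxes, the claim follows.
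\end{proof}

In particular we recover the known fact \cite{KN97,LL19} that the spectral gaps of ASEP and of the shuffle are at least $g$.

\section{Proof of Theorem \ref{main}}

We now put the estimates of the last two sections together.

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bounds in \eqref{mix} and \eqref{lsi}. The key claim is that every $\lambda$ occurring in Proposition \ref{fourier} satisfies
\begin{equation}\label{key}
\beta I(\lambda)\leq T\,E(\lambda)+CN(\ell-1),\qquad\text{where }\ell=\ell(\lambda)\geq2.
\end{equation}
Write $\eta(j)=1-\tanh(\beta j/4)$, and note that $(j+1)\eta(j)$ is bounded over $j\geq0$.

We have $\beta\lambda_1\lambda_2\leq\gamma T$. For the shuffle this is the inequality $\lambda_1\lambda_2\leq N^2/4$, and for ASEP it is $j(N-j)\leq k(N-k)$ for $j\leq k\leq N/2$. Proposition \ref{long} with $m=2$ now gives
\begin{equation}\label{two}
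\beta\lambda_1\lambda_2\leq\gamma T\big(1-\eta(\lambda_2)\big)+\beta N\lambda_2\,\eta(\lambda_2)
\leq T\,E(\lambda)+CN.
\end{equation}
This proves \eqref{key} when $\ell=2$, and in particular for ASEP.

For the shuffle and $\ell\geq3$ we use
\begin{equation}\label{Ibound}
I(\lambda)\leq\lambda_1\lambda_2+N(\lambda_3+\dots+\lambda_\ell)
\leq\lambda_1\lambda_2+N(\ell-1)\lambda_3.
\end{equation}
Put $\eta=\eta(\lambda_3-1)$. If $\eta>1/2$, then $\lambda_3\leq C$, and \eqref{key} follows from \eqref{two} and \eqref{Ibound}. If $\eta\leq1/2$, we average the bound $I(\lambda)\leq N^2/2$ and the bound \eqref{Ibound} with weights $1-2\eta$ and $2\eta$:
\[
I(\lambda)\leq(1-2\eta)\frac{N^2}2+2\eta\Big(\frac{N^2}4+N(\ell-1)\lambda_3\Big)
\leq(1-\eta)\frac{N^2}2+CN(\ell-1).
\]
Proposition \ref{long} with $m=3$ gives $E(\lambda)\geq2\gamma(1-\eta)$, that is, $T\,E(\lambda)\geq\beta(1-\eta)N^2/2$. This completes the proof of \eqref{key}.

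By Proposition \ref{rows} we have $\ell-1\leq E(\lambda)/g$. Also $\log(\ell/(1-\theta))\leq C(\ell-1)$. So \eqref{Rbound} and \eqref{key} imply
\[
\log R_\lambda\leq(T+C_1N)\,E(\lambda).
\]
There are at most $2^N$ partitions of $N$, and $E(\lambda)\geq g$ for $\lambda\neq(N)$. Hence the sum in Proposition \ref{fourier} satisfies
\begin{equation}\label{small}
\sum_\lambda R_\lambda^{1-1/r}e^{-tE(\lambda)}\leq2^Ne^{-2N}\leq e^{-N}
\qquad\text{for }t\geq\Big(1-\frac1r\Big)(T+C_1N)+\frac{2N}g.
\end{equation}
This is the upper bound in \eqref{mix}. With $r=\infty$ and Lemma \ref{ls}, it also gives $1/\alpha\leq T+CN$.

Next we prove the lower bounds in \eqref{mix} and \eqref{lsi}. For the shuffle set $k=\lfloor N/2\rfloor$. Apply Proposition \ref{block} with $n=(N-k,k)$ and $L=\min\{k,\lfloor\sqrt N\rfloor\}$. Since $L^2\leq N$, we obtain $A$ and $f$ with
\[
\log\frac1{\pi(A)}\geq\gamma T-CN,\qquad \cE(f)\leq\gamma+2\theta^L.
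\]
As $T\leq CkN$, we have $\theta^LT\leq CN$ for either value of $L$. So Lemma \ref{lower} gives
\[
\frac1\alpha\geq\frac{\gamma T-CN}{\gamma+2\theta^L}\geq T-C_2N,
\]
and, for $r\in(1,\infty]$ and $0\leq t\leq T$,
\begin{equation}\label{large}
\log(1+\delta_r(t))\geq\gamma\Big[\Big(1-\frac1r\Big)T-t\Big]-C_3N.
\end{equation}
In particular $\delta_r(t)>e^N$ whenever $0\leq t\leq(1-1/r)T-(C_3+2)N/\gamma$. This finishes the proof of \eqref{mix} and \eqref{lsi}.

It remains to prove \eqref{rate}. Denote the expression in braces by $\Phi_m$, and note that $\Phi_1=0$. For the lower bound, fix $m\geq2$. Apply Proposition \ref{block} with $n_j=N/m+O(1)$ and $L=\lfloor\sqrt N\rfloor$. Then
\[
\log\frac1{\pi(A)}\geq\frac\beta2\Big(1-\frac1m\Big)N^2-o(N^2),\qquad
\cE(f)\leq(m-1)\gamma+o(1).
\]
By Lemma \ref{lower}, the lower limit in \eqref{rate} is at least $\Phi_m$. It is trivially at least $\Phi_1$.

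For the upper bound we estimate the at most $2^N$ terms of \eqref{sum} at $t=\tau N^2$. By \eqref{Rbound}, the logarithm of the term indexed by $\lambda$ is at most
\begin{equation}\label{term}
\Big(1-\frac1r\Big)\beta I(\lambda)-\tau N^2E(\lambda)+O(N\log N).
\end{equation}
Fix $\ell_0$ with $\tau g(\ell_0-1)\geq\beta/2$. If $\ell(\lambda)\geq\ell_0$, then \eqref{term} is at most $O(N\log N)$ by Proposition \ref{rows}. If $\ell(\lambda)<\ell_0$, let $m$ be the number of rows of length at least $\sqrt N$. For large $N$ we have $1\leq m<\ell_0$. These rows contain at least $N-\ell_0\sqrt N$ boxes. The Cauchy--Schwarz inequality and Proposition \ref{long} thus give, uniformly in $\lambda$,
\[
I(\lambda)\leq\frac12\Big(1-\frac1m\Big)N^2+o(N^2),\qquad E(\lambda)\geq(m-1)\gamma-o(1).
\]
So \eqref{term} is at most $\Phi_mN^2+o(N^2)$, and \eqref{rate} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corscan}]
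For a number $n$ of steps put $t=n/(p(N-1))$. Since $p/\gamma=1/(1-\theta)$, we have to show that the distance falls below $\varepsilon$ at $t=(1-1/r)T+O(N)$. We only need to consider $n$ of order $N^3$.

The eigenvalues of $K$ lie in $[-\theta,1]$, because those of each $M_i$ do. By \eqref{scan}, the norm of $K^n$ on $V_\lambda$ is at most $e^{-tE(\lambda)}+\theta^n$. The proof of Proposition \ref{fourier} therefore bounds the $L^r$ distance after $n$ steps by the sum in \eqref{sum} plus $\theta^n\sum_\lambda R_\lambda^{1-1/r}$. By \eqref{Rbound}, the extra term is at most $\theta^ne^{CN^2}$, which tends to $0$. The upper bound now follows from \eqref{small}.

The distance is non-increasing in $n$, so for the lower bound we may take $n$ even. Let $f$ be the function used for \eqref{large}. Since $\cE(f)\leq3$, Jensen's inequality gives, for large $N$,
\[
\langle f,K^nf\rangle_\pi\geq\Big(1-\frac{\cE(f)}{p(N-1)}\Big)^n\geq e^{-t\cE(f)-O(N)}.
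\]
The proof of Lemma \ref{lower} applies with $K^n$ in place of $P_t$. It yields \eqref{large} for the distance after $n$ steps, with a larger constant $C_3$, and this is the required lower bound.
\end{proof}

\begin{thebibliography}{BBHM05}

\bibitem[AW26]{AW26}
S.~Arfaee and B.~Wong, \emph{Cutoff for $q$-deformed classical card shuffles in the type $A$ Iwahori--Hecke algebra}, arXiv:2609.13570 (2026).

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[BBHM05]{BBHM05}
I.~Benjamini, N.~Berger, C.~Hoffman and E.~Mossel, \emph{Mixing times of the biased card shuffling and the asymmetric exclusion process}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3013--3029.

\bibitem[BN22]{BN22}
A.~Bufetov and P.~Nejjar, \emph{Cutoff profile of ASEP on a segment}, Probab. Theory Related Fields \textbf{183} (2022), 229--253.

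\bibitem[CS08]{CS08}
G.-Y.~Chen and L.~Saloff-Coste, \emph{The cutoff phenomenon for ergodic Markov processes}, Electron. J. Probab. \textbf{13} (2008), 26--78.

\bibitem[DS84]{DS84}
E.~B.~Davies and B.~Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. \textbf{59} (1984), 335--395.

\bibitem[DR00]{DR00}
P.~Diaconis and A.~Ram, \emph{Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke algebra techniques}, Michigan Math. J. \textbf{48} (2000), 157--190.

\bibitem[FL12]{FL12}
R.~L.~Frank and E.~H.~Lieb, \emph{Entropy and the uncertainty principle}, Ann. Henri Poincar\'e \textbf{13} (2012), 1711--1717.

\bibitem[Hoe74]{Hoe74}
P.~N.~Hoefsmit, \emph{Representations of Hecke algebras of finite groups with BN-pairs of classical type}, Ph.D. thesis, University of British Columbia, 1974.

\bibitem[KN97]{KN97}
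T.~Koma and B.~Nachtergaele, \emph{The spectral gap of the ferromagnetic XXZ chain}, Lett. Math. Phys. \textbf{40} (1997), 1--16.

\bibitem[LL19]{LL19}
C.~Labb\'e and H.~Lacoin, \emph{Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling}, Ann. Probab. \textbf{47} (2019), 1541--1586.

\bibitem[Lig76]{Lig76}
T.~M.~Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. \textbf{4} (1976), 339--356.

\bibitem[Mat99]{Mat99}
A.~Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem[NSS07]{NSS07}
B.~Nachtergaele, W.~Spitzer and S.~Starr, \emph{Droplet excitations for the spin-$1/2$ XXZ chain with kink boundary conditions}, Ann. Henri Poincar\'e \textbf{8} (2007), 165--201.

\bibitem[NS01]{NS01}
B.~Nachtergaele and S.~Starr, \emph{Droplet states in the XXZ Heisenberg chain}, Comm. Math. Phys. \textbf{218} (2001), 569--607.

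\bibitem[Nej18]{Nej18}
P.~Nejjar, \emph{Cutoff and discrete product structure in ASEP}, arXiv preprint, December 2018.

\bibitem[Wen88]{Wen88}
H.~Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. \textbf{92} (1988), 349--383.

\bibitem[Zha24]{Zha24}
L.~Zhang, \emph{Cutoff profile of the Metropolis biased card shuffling}, Ann. Probab. \textbf{52} (2024), 713--736.

\end{thebibliography}

\end{document}
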